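# A short proof of Lusztig's formula for the functor β

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf k$ be an algebraic closure of the finite field $\mathbf F_q$. Let $D$ be a connected component of an affine algebraic group $G$ over $\mathbf k$ whose identity component $G^0$ is reductive. Write $\mathcal B$ for the variety of Borel subgroups of $G^0$ and $U_B$ for the unipotent radical of $B\in\mathcal B$. Consider the varieties

$\tilde Z=\{(B,B',g)\in\mathcal B^2\times D;\ gBg^{-1}=B'\}$,

$Z=\{(B,B',gU_B);\ (B,B',g)\in\tilde Z\}$,

$\mathfrak Z=\{(B_1,B,B',gU_B)\in\mathcal B\times Z;\ B_1\text{ is opposed to }B\}$,

$Z'=\{(B_1,B',U_{B'}gU_{B_1});\ (B_1,B',g)\in\mathcal B^2\times D,\ gB_1g^{-1}\text{ is opposed to }B'\}$,

and the obvious projections
$$D\xleftarrow{\ \mathfrak d\ }\tilde Z\xrightarrow{\ \mathfrak c\ }Z\xleftarrow{\ \mathfrak s\ }\mathfrak Z\xrightarrow{\ \mathfrak t\ }Z'.$$
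Set $\mathfrak e=\mathfrak c_!\mathfrak d^*$ and $\beta=\mathfrak t_*\mathfrak s^!\mathfrak e$. For connected groups in characteristic $0$, Bezrukavnikov, Finkelberg and Ostrik [BFO] showed that $\beta$ takes character sheaves to perverse sheaves. Chen and Yom Din [CY] later gave a geometric proof. In [L5, 1.2(b)], Lusztig determined the class of $\beta(A)$, weight by weight, for every unipotent character sheaf $A$ on $D$. This note gives a shorter proof of his formula, in the same generality.

In [L5] the complex $\mathfrak e(A)$ is paired with the intersection cohomology complexes on $Z$. The resulting linear system is solved by inverting the matrix of Kazhdan–Lusztig polynomials twice and applying the inversion formula of [KL1]. To pass from $\mathfrak e(A)$ to $\beta(A)$, a self-duality of the regular representation of the Hecke algebra $H$ is then needed, and this is deduced from the $W$-graph relations and a symmetry of the function $\mu$.

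None of these steps occurs here. We pair $\mathfrak e(A)$ with the strata of $Z$. They are disjoint, so there is no system to solve. The class of $\beta(A)$ is then a contraction of a single tensor $\Theta\in H\otimes H$, independent of $A$. This tensor is symmetric, and interchanging its factors has the same effect as the bar involution. Hence it is bar-invariant, which determines its expansion in the canonical basis without any calculation with Kazhdan–Lusztig polynomials (see 1.3).

Several ideas are taken from [L5]: the use of orthogonality over all the fields $\mathbf F_{q^s}$, the use of hard Lefschetz in 1.5, and the identification of $\mathfrak t_*\mathfrak s^!$ with $T_{w_0}^{-1}$. No result proved in [L5] is assumed. The general theorems on character sheaves that we quote are listed in 1.4. Each of them is also quoted without proof in [L5], and we do not claim to simplify them.

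The proof occupies §1. In §2 we add two remarks and an example.

*Notation.* We follow [BBD]. We fix a prime $\ell$ not dividing $q$ and a square root of $q$ in $\bar{\mathbf Q}_\ell$. For a variety $X$, let $\mathcal D(X)$ be the bounded derived category of $\bar{\mathbf Q}_\ell$-sheaves, $\mathfrak D$ Verdier duality and $H^i$ perverse cohomology. Put $K[[n]]=K[n](n/2)$.

When $X$ is defined over $\mathbf F_q$, let $\mathcal D_m(X)$ be the mixed category and put $X_s=X(\mathbf F_{q^s})$ for $s\ge1$. For $K\in\mathcal D_m(X)$, the function $\chi_{K,s}$ on $X_s$ is the alternating trace of the Frobenius $F^s$ on the stalks of $K$, and $H^i(K)_j$ is the subquotient of weight $j$ of $H^i(K)$.

Let $\mathbf W$ be the Weyl group of $G^0$, with length function $l$ and longest element $w_0$. Let $\mathrm{pos}(B,B')\in\mathbf W$ denote relative position. We give $G$ an $\mathbf F_q$-structure whose Frobenius map $F$ is trivial on $G/G^0$ and on $\mathbf W$. Put $\Delta=\dim D$, $\nu=l(w_0)$ and $\mathcal A=\mathbf Z[v,v^{-1}]$.

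## 1. The class of β(A)

**1.1.** Let $\mathcal K(X)$ be the Grothendieck group of perverse sheaves on $X$, and put $\mathcal K_{\mathcal A}(X)=\mathcal A\otimes\mathcal K(X)$. Let $(\ :\ )$ be the $\mathcal A$-bilinear form for which the simple objects are orthonormal. For $K\in\mathcal D_m(X)$ put
$$gr(K)=\sum_{i,j}(-1)^iv^jH^i(K)_j\in\mathcal K_{\mathcal A}(X).$$
This is additive in distinguished triangles.

Say that an algebraic number $\lambda\in\bar{\mathbf Q}_\ell$ has weight $j\in\mathbf Z$ if all its complex conjugates have absolute value $q^{j/2}$. The sequences $(\lambda^s)_{s\ge1}$ attached to such numbers are linearly independent, and their $\mathbf Z$-span is a ring $R$. Hence there is a ring homomorphism $R\to\mathcal A$, $f\mapsto[f]$, which sends $(\lambda^s)$ to $v^j$ when $\lambda$ has weight $j$.

Let $P_1,\dots,P_r\in\mathcal D_m(X)$ be perverse and pure of weight $n$. Assume that over $\mathbf k$ they are simple and pairwise non-isomorphic.

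(a) *Let $K\in\mathcal D_m(X)$ be such that, over $\mathbf k$, all composition factors of all $H^i(K)$ are among the $P_k$. Then there are $f_k\in R$ with*
$$\chi_{K,s}=\sum_kf_k(s)\chi_{P_k,s}\quad(s\ge1),\qquad gr(K)=v^n\sum_k[f_k]P_k.$$

Indeed, by [BBD, 5.3.8] we have $H^i(K)_j=\bigoplus_kV_{i,j,k}\otimes P_k$, where Frobenius acts on the vector space $V_{i,j,k}$ with eigenvalues of weight $j-n$. Take $f_k(s)=\sum_{i,j}(-1)^i\mathrm{tr}(F^s,V_{i,j,k})$.

**1.2.** Both $Z$ and $Z'$ are principal bundles over $\mathcal B^2$ under the torus $T=B/U_B$. For $w\in\mathbf W$ let $Z^w$ and $Z'^w$ be the inverse images of the set of pairs in position $w$. They are smooth and irreducible of dimension $M_w=\Delta-l(w_0w)$.

Let $L^w$ and $L'^w$ be the intersection cohomology complexes of their closures, extended by zero and normalized to be $\bar{\mathbf Q}_\ell$ on $Z^w$ and $Z'^w$. Let $\bar{\mathbf Q}_\ell^w$ be the constant sheaf on $Z^w$, extended by zero to $Z$. Put
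$$K^w_D=\mathfrak d_!\mathfrak c^*\bar{\mathbf Q}^w_\ell,\qquad\bar K^w_D=\mathfrak d_!\mathfrak c^*L^w.$$
All these complexes carry their standard mixed structures. Thus $L^w[[M_w]]$ and $L'^w[[M_w]]$ are self-dual simple perverse sheaves of weight $0$.

The *unipotent character sheaves* on $D$ are the composition factors of the various $H^i(K^w_D)$, or equivalently of the various $H^i(\bar K^w_D)$. Let $\Xi$ be the finite set of their isomorphism classes. For $A\in\Xi$ put $d_A=\dim\mathrm{supp}(A)$ and $A^*=\mathfrak DA\in\Xi$. The duality $\mathbf d$ of [L4, IX, §42] is an $\mathcal A$-linear involution of the span of $\Xi$. It has the form
$$\mathbf d(A)=(-1)^{\Delta-d_A}A^\bullet,\qquad A^\bullet\in\Xi,\quad d_{A^\bullet}=d_A.$$

As in [L5], we take the $\mathbf F_q$-structure so that $F^*A\cong A$ for all $A\in\Xi$. We choose mixed structures $\underline A$ such that, at the $\mathbf F_{q^s}$-points of an open dense subset of $\mathrm{supp}(A)$, the eigenvalues of $F^s$ on the stalk are $q^{s(\Delta-d_A)/2}$ times roots of $1$. Then $\underline A$ is pure of weight $\Delta$. For the rest of §1 we keep the hypothesis of [L5]:

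(a) *$G^0$ is of classical type, or the characteristic of $\mathbf k$ is good for $G^0$.*

**Proposition** (Lusztig). *Let $A\in\Xi$ and $j\in\mathbf Z$. In $\mathcal K(Z')$ we have*
$$\sum_i(-1)^iH^i(\beta(\underline A))_j=\sum_{x\in\mathbf W}\bigl(A^\bullet:H^{j+l(w_0x)}(\bar K_D^{w_0x})\bigr)\,L'^x[[M_x]].\tag{b}$$

The proof is completed in 1.8.

**1.3.** Let $H$ be the Iwahori–Hecke algebra of $\mathbf W$ over $\mathcal A$. It has a basis $(T_w)$ with $T_wT_{w'}=T_{ww'}$ when lengths add, and $(T_\sigma+1)(T_\sigma-v^2)=0$ for each simple reflection $\sigma$. Put $\tilde T_w=v^{-l(w)}T_w$. There is a ring involution $h\mapsto\bar h$, and an $\mathcal A$-linear involution $h\mapsto h^\dagger$ commuting with it, given by
$$\bar v=v^{-1},\qquad\overline{\tilde T_w}=\tilde T_{w^{-1}}^{-1},\qquad\tilde T_w^\dagger=(-1)^{l(w)}\overline{\tilde T_w}.$$
The canonical basis $(c_w)$ of [KL1] is characterized by
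$$\overline{c_w}=c_w,\qquad\tilde T_w\in c_w+\sum_{y<w}v^{-1}\mathbf Z[v^{-1}]\,c_y.\tag{a}$$
In $H\otimes_{\mathcal A}H$, with the bar involution acting on both factors, consider
$$\Theta=\sum_{w\in\mathbf W}\tilde T_w\otimes\tilde T_{w_0}^{-1}\tilde T_w.$$
We show:
$$\Theta=\sum_{x\in\mathbf W}(-1)^{l(w_0x)}\,c_{w_0x}^\dagger\otimes c_x.\tag{b}$$

Since $\tilde T_\sigma\tilde T_w\in\tilde T_{\sigma w}+\mathcal A\tilde T_w$, left multiplication by $\tilde T_\sigma$ has a symmetric matrix in the basis $(\tilde T_w)$. A reduced expression for $w_0$, read backwards, is again one. So left multiplication by $\tilde T_{w_0}$, and hence by $\tilde T_{w_0}^{-1}$, also has a symmetric matrix. This says that $\Theta$ is unchanged when its two factors are interchanged.

Next, $\tilde T_{w_0}=\tilde T_w\tilde T_{w^{-1}w_0}$ gives $\tilde T_{w_0}^{-1}\tilde T_w=\overline{\tilde T_{w_0w}}$. Using this, then the symmetry, then the substitution $x=w_0w$, we get
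$$\Theta=\sum_w\tilde T_w\otimes\overline{\tilde T_{w_0w}}=\sum_x\overline{\tilde T_{w_0x}}\otimes\tilde T_x=\overline\Theta.$$
Hence the element
$$(\dagger\otimes1)\Theta=\sum_x(-1)^{l(w_0x)}\,\tilde T_{w_0x}\otimes\tilde T_x\tag{c}$$
is bar-invariant. Subtract $\sum_x(-1)^{l(w_0x)}c_{w_0x}\otimes c_x$ from it. By (a), the coordinates of the difference in the basis $(c_y\otimes c_z)$ are bar-invariant and lie in $v^{-1}\mathbf Z[v^{-1}]$. So they vanish. Applying $\dagger\otimes1$ gives (b).

(The last step is the uniqueness argument of [KL1]. The identity (b) is a tensor form of the inversion formula [KL1, 3.1], and of the description of the dual basis of $(c_w)$ in [L2, Ch. 11]. Neither was used above.)

**1.4.** Let $\Phi:H\to\mathcal K_{\mathcal A}(D)$ be the $\mathcal A$-linear map with $\Phi(T_w)=gr(K^w_D)$. Let $\mathcal D^{un}(Z)$ consist of those $L\in\mathcal D_m(Z)$ for which, over $\mathbf k$, every composition factor of every $H^i(L)$ is some $L^x[[M_x]]$. Define $\mathcal D^{un}(Z')$ in the same way.

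Besides the formalism of [BBD], we use the following published results. In them $A,A'\in\Xi$, $w\in\mathbf W$ and $s\ge1$.

(a) *The complex $L^w$ is a successive extension of complexes $\bar{\mathbf Q}_\ell^y[[-2i]]$. The number of times that $(y,i)$ occurs is the coefficient of $v^{2i}T_y$ in $v^{l(w)}c_w$. The same holds on $Z'$.*

(b) *We have $\mathfrak e(\underline A)\in\mathcal D^{un}(Z)$.*

(c) *We have $\mathbf d(\Phi(h))=\Phi(h^\dagger)$ for all $h\in H$.*

(d) *There is a root of unity $\omega_A$, independent of $s$, such that*
$$\sum_{g\in D_s}\chi_{\underline A,s}(g)\chi_{\underline A',s}(g)=\delta_{A',A^*}\,\omega_A^s\,|G^0_s|.$$

(e) *If $(A:H^j(\bar K^w_D))\ne0$, then $j\equiv d_A\pmod 2$.*

Statement (a) is the theorem of [KL2] on Schubert varieties, pulled back from $\mathcal B^2$. For (b) see [L3, 6.5], and for (c) see [L4, IX, 42.9]. The orthogonality relations (d) and the parity property (e) come from [L1] when $D=G^0$, and from [L4, X] in general. Hypothesis 1.2(a) enters only through (d) and (e).

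**1.5.** We record two properties of $\Phi$. Since $\mathfrak c$ is smooth and $\mathfrak d$ is projective, $\bar K^w_D$ is pure of weight $0$. By 1.4(a) and the additivity of $gr$,
$$\Phi(v^{l(w)}c_w)=gr(\bar K^w_D)=\sum_j(-v)^jH^j(\bar K^w_D).\tag{a}$$
The perverse sheaf $\mathfrak c^*L^w[[\Delta+l(w)]]$ is pure and self-dual. Verdier duality and the hard Lefschetz theorem [BBD, 5.4.10] therefore give, over $\mathbf k$,
$$\mathfrak DH^j(\bar K^w_D)\cong H^{2\Delta+2l(w)-j}(\bar K^w_D)\cong H^j(\bar K^w_D).$$
As the $c_w$ span $H$, it follows from (a) that
$$(A^*:\Phi(h))=(A:\Phi(h))\qquad(A\in\Xi,\ h\in H).\tag{b}$$

**1.6.** Let $L\in\mathcal D^{un}(Z)$. By 1.1(a) and 1.4(a), the function $\chi_{L,s}$ has a constant value $f_w(s)$ on the nonempty set $Z^w_s$, and $f_w\in R$. Put
$$\eta(L)=\sum_w[f_w]\,T_w\in H.$$
By 1.4(a), $\eta(L^x[[M_x]])=(-v)^{-M_x}v^{l(x)}c_x=(-1)^{M_x}v^{\nu-\Delta}c_x$. So 1.1(a) gives:

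(a) *If $gr(L)=\sum_xa_xL^x[[M_x]]$, then $\eta(L)=v^{\nu-\Delta}\sum_x(-1)^{M_x}a_xc_x$.*

Verdier duality replaces each $a_x$ by $\overline{a_x}$. Hence
$$\eta(\mathfrak DL)=v^{2\nu-2\Delta}\,\overline{\eta(L)}.\tag{b}$$
The definition of $\eta$ and the statements (a), (b) apply equally to $Z'$. We show:

(c) *If $L\in\mathcal D^{un}(Z)$, then $\mathfrak t_*\mathfrak s^!L\in\mathcal D^{un}(Z')$ and $\eta(\mathfrak t_*\mathfrak s^!L)=T_{w_0}^{-1}\eta(L)$.*

Let $\zeta=(B_1,B',U_{B'}gU_{B_1})\in Z'$ and let $B$ be opposed to $B_1$. There is a unique $u\in U_{B_1}$ with $uBu^{-1}=g^{-1}B'g$. Then $(B_1,B,B',guU_B)$ is the only point of $\mathfrak t^{-1}(\zeta)$ with second component $B$. Thus $\mathfrak t$ is the base change to $Z'$ of the map
$$\{(B_1,B,B')\in\mathcal B^3;\ \mathrm{pos}(B_1,B)=w_0\}\to\mathcal B^2,\qquad(B_1,B,B')\mapsto(B_1,B').$$
It follows that $\mathfrak t_!\mathfrak s^*L^x$, like $L^x$, is the inverse image of a $G^0$-equivariant complex on $\mathcal B^2$. The stabilizers in $G^0$ of points of $\mathcal B^2$ are connected, so $\mathfrak t_!\mathfrak s^*L^x\in\mathcal D^{un}(Z')$. By dévissage, $\mathfrak t_!\mathfrak s^*$ maps $\mathcal D^{un}(Z)$ into $\mathcal D^{un}(Z')$.

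For $\zeta\in Z'_s$, the trace formula gives
$$\chi_{\mathfrak t_!\mathfrak s^*L,s}(\zeta)=\sum_{B\in\mathcal B_s;\ \mathrm{pos}(B_1,B)=w_0}f_{\mathrm{pos}(B,B')}(s).$$
This is left multiplication by $T_{w_0}$ in Iwahori's realization of $H$, at $v^2=q^s$, as a convolution algebra of functions on $\mathcal B_s^2$. Hence $\eta(\mathfrak t_!\mathfrak s^*L)=T_{w_0}\eta(L)$. Since $\mathfrak t_*\mathfrak s^!=\mathfrak D\,\mathfrak t_!\mathfrak s^*\,\mathfrak D$ and $\overline{T_{w_0}}=T_{w_0}^{-1}$, two applications of (b) give (c).

**1.7.** Let $A\in\Xi$. By 1.4(b), $\eta(\mathfrak e(\underline A))$ is defined. We show:
$$\eta(\mathfrak e(\underline A))=v^{2\nu-\Delta}\sum_w(A:\Phi(\tilde T_w))\,\tilde T_w.\tag{a}$$

Let $f_w(s)$ be the value of $\chi_{\mathfrak e(\underline A),s}$ on $Z^w_s$. Sum $\chi_{\underline A,s}(g)$ over all $(B,B',g)\in\tilde Z_s$ with $\mathrm{pos}(B,B')=w$. Grouping the terms by the fibres of $\mathfrak c$, and then by those of $\mathfrak d$, we obtain
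$$|Z^w_s|\,f_w(s)=\sum_{g\in D_s}\chi_{\underline A,s}(g)\,\chi_{K^w_D,s}(g).$$
On the left, $|Z^w_s|=|\mathcal B_s|\,q^{sl(w)}\,|T(\mathbf F_{q^s})|=q^{s(l(w)-\nu)}|G^0_s|$. On the right, 1.1(a) gives
$$\chi_{K^w_D,s}=\sum_{A'\in\Xi}m_{A'}(s)\chi_{\underline A',s},\qquad m_{A'}\in R,\quad[m_{A'}]=v^{-\Delta}(A':\Phi(T_w)).$$
By 1.4(d) we get $f_w(s)=q^{s(\nu-l(w))}\omega_A^s\,m_{A^*}(s)$. With 1.5(b) this yields
$$[f_w]=v^{2\nu-2l(w)-\Delta}(A:\Phi(T_w)),$$
which is (a).

**1.8. Proof of 1.2(b).** Apply the linear form $h\mapsto(A:\Phi(h))$ to the first factor in 1.3(b). Together with 1.6(c) and 1.7(a), this gives
$$\eta(\beta(\underline A))=v^{\nu-\Delta}\sum_w(A:\Phi(\tilde T_w))\,\tilde T_{w_0}^{-1}\tilde T_w=v^{\nu-\Delta}\sum_x(-1)^{l(w_0x)}(A:\Phi(c_{w_0x}^\dagger))\,c_x.$$
By 1.6(a), the coefficient of $L'^x[[M_x]]$ in $gr(\beta(\underline A))$ is therefore
$$(-1)^\Delta(A:\Phi(c^\dagger_{w_0x}))=(-1)^\Delta(\mathbf d(A):\Phi(c_{w_0x}))=(-1)^{d_A}(A^\bullet:\Phi(c_{w_0x})).$$
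Here we used 1.4(c) and the fact that $\mathbf d$, an involution permuting $\Xi$ up to signs, is self-adjoint. Now 1.5(a) gives
$$gr(\beta(\underline A))=\sum_{x\in\mathbf W}\sum_{k\in\mathbf Z}(-1)^{d_A+k}\,v^{k-l(w_0x)}\,\bigl(A^\bullet:H^k(\bar K_D^{w_0x})\bigr)\,L'^x[[M_x]].\tag{a}$$
By 1.4(e) for $A^\bullet$, the sign is $+1$ in every nonzero term. Taking the coefficient of $v^j$ gives 1.2(b). The proposition is proved.

## 2. Complements

**2.1.** If in 1.8 we expand $\Theta$ by 1.3(c) instead of 1.3(b), we obtain
$$\eta(\beta(\underline A))=(-1)^{d_A}v^{-\Delta}\sum_x(-1)^{M_x}\bigl(A^\bullet:gr(K_D^{w_0x})\bigr)\,T_x.$$
So the complexes $K_D^{w_0x}$ describe the stalks of $\beta(\underline A)$ in the same way as the complexes $\bar K_D^{w_0x}$ describe its composition factors.

**2.2.** When $D=G^0$, the statements 1.4(d) and 1.4(e) are now known in every characteristic [L6, 1.2, 3.10]. In that case hypothesis 1.2(a) can be dropped.

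Note also that 1.8(a) was obtained without the parity property. If $\beta(A)$ is known to be perverse (compare [BFO], [CY]), then all coefficients in 1.8(a) are nonnegative. This forces 1.4(e) for $A^\bullet$, so that parity becomes a consequence of the argument.

**2.3. Example.** Let $G=D=PGL_2(\mathbf k)$, so that $\mathbf W=\{1,\sigma\}$, $\Delta=3$ and $\nu=1$. The set $\Xi$ consists of $A_0=\bar{\mathbf Q}_\ell[3]$ and the Steinberg sheaf $A_1$, with $A_1^\bullet=A_0$. We take $-\chi_{\underline A_1,s}$ to be the Steinberg character of $G_s$.

The sum of this character over the rational points of $gU_B$ is $q^s$ if $g\in B$, and $-1$ otherwise. Hence $\eta(\mathfrak e(\underline A_1))=T_\sigma-v^2$ and
$$\eta(\beta(\underline A_1))=v^2-T_\sigma=(v^2+1)c_1-vc_\sigma.$$
By 1.6(a),
$$gr(\beta(\underline A_1))=(v^2+v^4)\,L'^1[[2]]+v^3\,L'^\sigma[[3]].$$
This agrees with 1.2(b), since $\bar K^\sigma_D\cong A_0[-3]\oplus A_0[-5]$ and $\bar K^1_D\cong(A_0\oplus A_1)[-3]$.
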